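\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Alg}{\mathcal{P}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\mk}{\underline{\mathsf{xy}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{An optimal criterion for polynomial functions on Young diagrams\\
arising from bipartite graphs}
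\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do\l\k{e}ga and \'Sniady showed that a linear combination $\G$ of bipartite
graphs defines a polynomial function on Young diagrams if it solves certain
equations $D_k\G=0$ for all $k\geq1$. They conjectured that the first equation
implies the others. We prove that the equations with odd $k$ suffice, and that
modulo explicit relations on $4$-cycles they are also necessary. None of the
odd equations can be omitted, so the conjecture is false. The counterexamples
are explicit and represent the odd moments of the hook length. For graphs
without $4$-cycles we prove the conjecture, and we deduce that each polynomial
function has exactly one expansion into forests which solves the first equation.
\end{abstract}

\section{Introduction}

\subsection{The algebra of polynomial functions}

Kerov and Olshanski \cite{KO} studied the normalized characters of the
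symmetric groups as functions of the Young diagram. These functions span the
algebra $\Alg$ of \emph{polynomial functions on Young diagrams}. Draw a diagram
$\lambda$ in the French convention, as a subset of $\R_+^2$. Then $\Alg$ is
generated by the functionals
\[
 S_n(\lambda)=(n-1)\iint_\lambda (x-y)^{n-2}\,dx\,dy,\qquad n\geq2,
\]
see \cite{DFS}. We take this as the definition of $\Alg$.

\subsection{Numbers of colorings and derivatives of graphs}

In this article a \emph{graph} is a finite simple bipartite graph with white
and black vertices, taken up to color-preserving isomorphism. Let $G$ have no
isolated vertices. We write $N_G(\lambda)$ for the number of ways to assign a
column of $\lambda$ to each white vertex and a row to each black vertex so that
every edge is sent to a box of $\lambda$. The definition extends linearly to
finite real combinations $\G$ of graphs. Expansions of characters into the
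functions $N_G$ have led to character bounds \cite{FS} and to a combinatorial
description of Kerov polynomials \cite{F1,DFS}. This motivates the following
question.

\begin{problem}[{\cite[Problem 1.2]{DS}}]\label{prob}
For which $\G$ does $N_\G$ belong to $\Alg$?
\end{problem}

Do\l\k{e}ga and \'Sniady approached it with three linear operators. A
\emph{marked graph} is a graph with one distinguished edge, and $\partial_zG$
is the sum of all ways to mark an edge of $G$. Suppose that the marked edge
joins a white vertex $w$ to a black vertex $b$. The operator $\partial_x$ sums,
over the neighbors $w'\neq w$ of $b$, the marked graphs obtained by gluing $w'$
to $w$ and merging parallel edges. The operator $\partial_y$ does the same with
the colors exchanged. Put
\[
 D_k=\big(\partial_x^k-(-\partial_y)^k\big)\,\partial_z,\qquad k\geq1.
\]
Their main result \cite[Theorem 5.1]{DS} says that $N_\G\in\Alg$ if $D_k\G=0$
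for all $k\geq1$. They conjectured that $D_1\G=0$ already implies $D_k\G=0$ for
all $k$ \cite[Conjecture 4.1]{DS}, and announced a proof under additional
assumptions which are not specified there.

\subsection{The main result}

We solve Problem \ref{prob} in terms of the operators $D_k$, and we determine
exactly which of them are needed. Below, $\sim$ denotes equality modulo the
\emph{square relations}, which are local relations on $4$-cycles defined in
Section \ref{sub:square}.

\begin{itemize}
\item $N_\G\in\Alg$ \emph{if and only if} $D_k\G\sim0$ for all \emph{odd} $k$
(Theorem \ref{thm:main}).
\item For each odd $k$ there is an explicit $\G$ with $D_j\G=0$ for all
$j\neq k$ and $N_\G\notin\Alg$ (Theorem \ref{thm:hook}). Hence a set of
equations $D_k\G=0$ forces polynomiality precisely when it contains all the odd
ones. In particular the conjecture is false.
\item The conjecture holds for graphs without $4$-cycles. Moreover, each element
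of $\Alg$ equals $N_\G$ for a unique combination $\G$ of forests with $D_1\G=0$
(Theorem \ref{thm:girth}).
\end{itemize}

\subsection{Related work}

Two later papers are close to Problem \ref{prob}. F\'eray \cite{F2} proved that
the cyclic inclusion-exclusion relations, which he had introduced in \cite{F1},
span the kernel of $\G\mapsto N_\G$. The square relations for unmarked graphs
are their special case for cycles of length four. Aval, F\'eray, Novelli and
Thibon \cite{AFNT} placed the functions $N_G$ in an algebra of quasi-symmetric
functions of the interlacing coordinates of $\lambda$, in which $\Alg$ is the
symmetric part. This describes $\Alg$ by a symmetry of the function, whereas the
criterion below is a condition on the graphs. We know of no earlier converse to
the theorem of \cite{DS}, and of no earlier resolution of the conjecture.

We borrow several ideas. Lemma \ref{lem:square} extracts a coefficient in
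Stanley's multirectangular coordinates \cite{St}, in the manner of
\cite{DFS,AFNT}. The description of a path by iterated integrals indexed by
words goes back to Chen \cite{Ch}. The parity phenomenon in Lemma
\ref{lem:ideal} reflects the known second cohomology of the filiform Lie algebra
$\mathfrak m_0$ \cite{FM}. Finally, the sums of even powers of the hook lengths
are known to be polynomial functions \cite{CMZ}. The proofs below do not rely on
these results or on the theorem of \cite{DS}.

\subsection{Contents of this article}

Section \ref{sec:prelim} introduces a pairing between graphs and the square
relations. Section \ref{sec:der} shows that $D_k$ is adjoint to the substitution
of a commutator for an edge. The criterion is proved in Section \ref{sec:main}
and its optimality in Section \ref{sec:opt}. Section \ref{sec:appl} treats graphs
without $4$-cycles.

\section{Preliminaries}\label{sec:prelim}

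\subsection{Generalized Young diagrams}

A \emph{generalized Young diagram} is a bounded subset of $\R_+^2$ which is
closed under moving down and to the left. For such $\lambda$ one defines
$N_G(\lambda)$ as the volume of the set of maps $h\colon V(G)\to\R_+$ with
$(h(w),h(b))\in\lambda$ for every edge $wb$. On ordinary diagrams this agrees
with the previous definition.

The functions $S_2,S_3,\dots$ are algebraically independent. Indeed, the powers
of $x-y$ are linearly independent along a smooth, strictly decreasing piece of
the boundary, so small perturbations of that piece move $(S_2,\dots,S_n)$ through
an open set.

Auxiliary graphs may have isolated vertices. Such vertices are excluded in the
theorems, and whenever $N_\G$ or $\sim$ is used.

\subsection{A pairing between graphs}

For graphs $G$ and $M$, let $\langle G,M\rangle$ be the number of
color-preserving bijections $V(G)\to V(M)$ which send edges to edges. If both
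graphs are marked, we also require the marked edge to go to the marked edge. We
extend the pairing bilinearly.

Let $c_\G(G)$ be $|\Aut G|$ times the coefficient of $G$ in $\G$. Then
$\langle\G,M\rangle=\sum_F c_\G(M\setminus F)$, where $F$ runs over the sets of
unmarked edges of $M$. M\"obius inversion gives
\begin{equation}\label{eq:mobius}
 c_\G(G)=\sum_F(-1)^{|F|}\,\langle\G,G\setminus F\rangle .
\end{equation}
Thus a combination $\G$, marked or not, is determined by the function
$\langle\G,\cdot\rangle$. Every function on the graphs with $n$ vertices arises
in this way. It vanishes on the graphs with an isolated vertex if and only if no
such graph occurs in $\G$.

\subsection{Words}

Let $\A=\R\langle\x,\y\rangle$ be the free associative algebra, graded by length.
We regard a word as a graph: each $\x$ is a white vertex, each $\y$ is a black
vertex, and an $\x$ is joined to every $\y$ on its right. A \emph{marked word}
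$u\,\mk\,v$ is a word in which the edge between two consecutive letters $\x\y$ is
marked. In particular $\mk$ is a single marked edge.

A \emph{crossing} in a graph, marked or not, is a pair of edges $w_1b_1$,
$w_2b_2$ with $w_1\neq w_2$ and $b_1\neq b_2$ such that each of $w_1b_2$,
$w_2b_1$ is either absent or marked.

\begin{lemma}\label{lem:cross}
A graph is a word if and only if it has no crossing. A marked graph is a marked
word if and only if it has no crossing.
\end{lemma}

\begin{proof}
Write $\Gamma(w)$ for the set of neighbors of $w$. An unmarked graph has no
crossing exactly when the sets $\Gamma(w)$ of its white vertices form a chain
under inclusion. If an edge $w_0b_0$ is marked, the condition is that these sets,
together with $\Gamma(w_0)\setminus\{b_0\}$, form a chain. Words and marked words
have this property.

Conversely, order the black vertices so that all members of the chain are final
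segments. Insert each white vertex $w$ just before the segment $\Gamma(w)$. In
the marked case $b_0$ is the first element of $\Gamma(w_0)$, so $w_0$ can be
placed immediately before $b_0$.
\end{proof}

\subsection{Square relations}\label{sub:square}

Let $G$ be a graph, marked or not. Choose a pair of opposite edges in a $4$-cycle
of $G$, and let $P$ be the set of unmarked edges in this pair. The corresponding
\emph{square relation} is
\[
 \sum_{F\subseteq P}(-1)^{|F|}\,(G\setminus F).
\]
We write $\G\sim\G'$ if $\G-\G'$ is a linear combination of square relations. For
example, an edge opposite to the marked edge in a $4$-cycle may be deleted.

\begin{lemma}\label{lem:square}
\begin{enumerate}[label=(\roman*)]
\item A combination $\G$ of graphs satisfies $\G\sim0$ if and only if
$\langle\G,u\rangle=0$ for every word $u$. The same holds for marked graphs and
marked words.
\item If $\G\sim0$, then $N_\G$ vanishes on all generalized Young diagrams. If
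$N_\G$ vanishes on all ordinary Young diagrams, then $\G\sim0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By inclusion-exclusion, the pairing of a square relation with $M$ counts, up
to sign, the bijections which send the edges of $G\setminus P$ to edges and those
of $P$ to non-edges. Such a bijection exhibits a crossing in $M$. So the pairing
vanishes when $M$ is a word or a marked word.

For the converse we may fix the numbers of white and black vertices. Fix also the
vertex set and, in the marked case, the marked edge. By \eqref{eq:mobius}, $\G$
is a positive multiple of
\[
 \sum_M\langle\G,M\rangle\sum_{G\supseteq M}(-1)^{|E(G)|-|E(M)|}\,G,
\]
where $M$ and $G$ run over the graphs on this vertex set. By assumption and Lemma
\ref{lem:cross}, only graphs $M$ with a crossing $w_1b_1,w_2b_2$ contribute. In
the inner sum, group together the graphs $G$ which agree outside $w_1b_2$ and
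$w_2b_1$. Each group is a square relation up to sign. All terms of a square
relation have the same isolated vertices, so the relations involving isolated
vertices add up to zero and can be discarded.

(ii) If $(x_1,y_1)$ and $(x_2,y_2)$ lie in $\lambda$, then so does $(x_1,y_2)$ or
$(x_2,y_1)$. The same inclusion-exclusion therefore shows that $N$ vanishes on
square relations.

Now take a word $u=u_1\cdots u_n$ and positive integers $p_1,\dots,p_n$. Read
$u_1^{p_1}\cdots u_n^{p_n}$ as a path from the $y$-axis to the $x$-axis, with $\x$
a step to the right and $\y$ a step down. This path bounds a Young diagram
$\lambda$, and
\[
 N_G(\lambda)=\sum_{h}\ \prod_{v\in V(G)}p_{h(v)},
\]
where $h$ runs over the color-preserving graph homomorphisms from $G$ to $u$. The
coefficient of $p_1\cdots p_n$ in this polynomial is $\langle G,u\rangle$. Hence
$N_\G=0$ implies $\langle\G,u\rangle=0$ for all $u$, and (i) applies.
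\end{proof}

\section{Derivatives on bipartite graphs and commutators}\label{sec:der}

\subsection{Substitution for an edge}

Let $M$ be a graph with marked edge $wb$, and let $Q$ be any graph. We define
$M[Q]$ as follows. Remove $w$ and $b$, and add a copy of $Q$. Join each white
vertex of $Q$ to the former neighbors of $w$ other than $b$, and each black
vertex of $Q$ to the former neighbors of $b$ other than $w$. We extend $M[Q]$
linearly in $Q$. If $Q$ is marked, then $M[Q]$ inherits its mark. Directly from
the definition,
\begin{equation}\label{eq:assoc}
 M\big[Q[Q']\big]=\big(M[Q]\big)[Q'],\qquad (u\,\mk\,v)[s]=usv
\end{equation}
for marked $Q$, words $u,v$ and $s\in\A$.

Write $\ad_a s=[a,s]=as-sa$, and put
\[
 \rho_k=\ad_\x^{k+1}\y+\ad_\y^{k+1}\x\ \in\A .
\]

\begin{lemma}\label{lem:adjoint}
For every combination $\G$ of graphs, every marked graph $M$ and every $k\geq1$,
\[
 \langle D_k\G,M\rangle=\langle\G,M[\rho_k]\rangle .
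\]
\end{lemma}

\begin{proof}
The combination $\partial_x^k\partial_zG$ is a sum over the sequences
$(b;w_0,\dots,w_k)$ consisting of a black vertex and $k+1$ distinct neighbors of
it. The corresponding term is obtained by gluing $w_0,\dots,w_k$ together and
marking the resulting edge to $b$.

Number the white vertices of the star $\x^{k+1}\y$ from $0$ to $k$. Consider such
a sequence together with a bijection counted by the pairing of its term with $M$.
These data are equivalent to a bijection counted by
$\langle G,M[\x^{k+1}\y]\rangle$ under which every edge of the star is the image
of an edge of $G$. Deleting $j$ edges of the star gives $M[\x^{k+1-j}\y\x^j]$. By
inclusion-exclusion,
\[
 \langle\partial_x^k\partial_zG,M\rangle
 =\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}\big\langle G,M[\x^{k+1-j}\y\x^j]\big\rangle
 =\big\langle G,M[\ad_\x^{k+1}\y]\big\rangle .
\]
With the colors exchanged, the same argument gives
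\[
 \langle\partial_y^k\partial_zG,M\rangle
 =\sum_{j=0}^{k+1}(-1)^j\binom{k+1}{j}\big\langle G,M[\y^j\x\y^{k+1-j}]\big\rangle
 =(-1)^{k+1}\big\langle G,M[\ad_\y^{k+1}\x]\big\rangle .
\]
The lemma follows by combining the two identities.
\end{proof}

\subsection{The even equations are redundant}

Define elements of $\A$ by
\[
 \z=\tfrac12(\x+\y),\qquad \ts_0=\tfrac12(\x-\y),\qquad \ts_{i+1}=[\z,\ts_i].
\]
Thus $\ts_i$ is homogeneous of degree $i+1$. Let $J_k$ be the two-sided ideal
generated by the commutators $[\ts_i,\ts_j]$ with $i+j\leq k$, and let
$J=\bigcup_kJ_k$.

\begin{lemma}\label{lem:ideal}
For $k\geq1$ the ideal $J_k$ contains $\rho_k$, and it is generated by the
elements $\rho_j$ with $j\leq k$ odd.
\end{lemma}

\begin{proof}
We have $\x=\z+\ts_0$, $\y=\z-\ts_0$ and $[\x,\y]=-2\ts_1$. Therefore
\[
 \rho_k=-2\big(\ad_{\z+\ts_0}^k-\ad_{\z-\ts_0}^k\big)\,\ts_1 .
\]
We compute modulo $J_{k-1}$. For $i\leq k-1$ we have
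$[\z\pm\ts_0,\ts_i]\equiv\ts_{i+1}$. Hence
$\ad^k_{\z\pm\ts_0}\ts_1\equiv\ts_{k+1}\pm[\ts_0,\ts_k]$, and so
\[
 \rho_k\equiv-4[\ts_0,\ts_k].
\]
If $i+j=k-1$, then
$[\ts_{i+1},\ts_j]+[\ts_i,\ts_{j+1}]=[\z,[\ts_i,\ts_j]]\equiv0$. It follows that
\[
 [\ts_i,\ts_{k-i}]\equiv(-1)^i[\ts_0,\ts_k],\qquad 0\leq i\leq k.
\]
So $J_k$ is generated by $J_{k-1}$ and $\rho_k$. If $k$ is even, the choice
$i=k/2$ gives $[\ts_0,\ts_k]\equiv0$, and thus $J_k=J_{k-1}$. Since $J_0=0$,
induction on $k$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:even}
If $D_j\G=0$ for all odd $j\leq k$, then $D_k\G=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ideal}, $\rho_k$ is a linear combination of elements
$u\rho_jv$, where $u,v$ are words and $j\leq k$ is odd. By \eqref{eq:assoc} and
Lemma \ref{lem:adjoint}, for every marked graph $M$,
\[
 \big\langle\G,M[u\rho_jv]\big\rangle=\big\langle D_j\G,M[u\,\mk\,v]\big\rangle=0 .
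\]
Hence $\langle D_k\G,M\rangle=0$ for all $M$, and $D_k\G=0$ by \eqref{eq:mobius}.
\end{proof}

\section{Characterization of the polynomial functions}\label{sec:main}

\subsection{The main result}

\begin{theorem}\label{thm:main}
For a linear combination $\G$ of bipartite graphs, the following conditions are
equivalent:
\begin{enumerate}[label=(\alph*)]
\item $N_\G$ is a polynomial function on Young diagrams;
\item $D_k\G\sim0$ for every odd $k$;
\item $\G\sim\G'$ for some $\G'$ which satisfies $D_k\G'=0$ for every $k\geq1$.
\end{enumerate}
\end{theorem}

By Lemmas \ref{lem:square} and \ref{lem:adjoint}, condition (b) is equivalent to
\begin{equation}\label{eq:test}
 \langle\G,u\rho_kv\rangle=0\qquad\text{for all words $u,v$ and all odd $k$.}
\end{equation}
For graphs with at most $n$ vertices only the cases $|u|+|v|+k\leq n-2$ matter,
so this is a finite linear test. The proof will show that (a) has the same
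meaning on ordinary and on generalized Young diagrams.

\subsection{Complete bipartite graphs}

We multiply graphs by disjoint union. Then $\G\mapsto N_\G$ is multiplicative.
Gluing takes place inside the component of the marked edge, so
\begin{equation}\label{eq:leibniz}
 D_k(\G\G')=(D_k\G)\,\G'+\G\,(D_k\G').
\end{equation}
Let $K_{a,b}$ be the complete bipartite graph with $a$ white and $b$ black
vertices. Put
\[
 \Sg_n=\sum_{\substack{a+b=n\\ a,b\geq1}}\frac{(-1)^{b-1}}{a!\,b!}\,K_{a,b},
 \qquad n\geq2 .
\]

\begin{lemma}\label{lem:S}
We have $N_{\Sg_n}=S_n/(n-1)!$, and $D_k\Sg_n=0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Integrating over the largest white and the largest black coordinate gives
$N_{K_{a,b}}(\lambda)=ab\iint_\lambda x^{a-1}y^{b-1}\,dx\,dy$. The first claim
now follows from the binomial formula. Let $K^\bullet_{a,b}$ be $K_{a,b}$ with a
marked edge. Then
\[
 \partial_x^k\partial_z\frac{K_{a+k,b}}{(a+k)!\,b!}
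 =\frac{K^\bullet_{a,b}}{(a-1)!\,(b-1)!}
 =\partial_y^k\partial_z\frac{K_{a,b+k}}{a!\,(b+k)!}.
\]
The signs of $K_{a+k,b}$ and $K_{a,b+k}$ in $\Sg_n$ differ by the factor
$(-1)^k$, so these two contributions to $D_k\Sg_n$ cancel.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(c). By Lemma \ref{lem:S} there is a polynomial $\G'$ in
$\Sg_2,\Sg_3,\dots$ with $N_{\G'}=N_\G$. It satisfies $D_k\G'=0$ for all $k$ by
\eqref{eq:leibniz}, and $\G\sim\G'$ by Lemma \ref{lem:square}.

(c)$\Rightarrow$(b). By Lemmas \ref{lem:square} and \ref{lem:adjoint},
\[
 \langle\G,u\rho_kv\rangle=\langle\G',u\rho_kv\rangle
 =\langle D_k\G',u\,\mk\,v\rangle=0,
\]
which is \eqref{eq:test}.

(b)$\Rightarrow$(a). Condition \eqref{eq:test} is homogeneous, so we may assume
that all graphs in $\G$ have $n$ vertices. By Lemma \ref{lem:ideal}, the linear
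form $\langle\G,\cdot\rangle$ on $\A$ vanishes on $J$. It also vanishes on
$\y\A+\A\x$, because the words in this space have an isolated vertex. So it is a
linear form on the degree $n$ part $W_n$ of
\[
 \A/(J+\y\A+\A\x).
\]

In $\A/J$ the span of $\z,\ts_0,\ts_1,\dots$ is closed under commutators, and it
generates $\A/J$ as an algebra. It is also the span of
$\y,\ts_1,\ts_2,\dots,\x$. By the spanning half of the
Poincar\'e--Birkhoff--Witt theorem, $\A/J$ is spanned by the monomials
\[
 \y^b\,\ts_{i_1}\cdots\ts_{i_r}\,\x^a,\qquad 1\leq i_1\leq\dots\leq i_r .
\]
Only those with $a=b=0$ survive in $W_n$. Hence $\dim W_n$ is at most the number
of partitions of $n$ into parts of size at least $2$.

Each such partition $(n_1,\dots,n_r)$ gives a product
$\Sg_{n_1}\cdots\Sg_{n_r}$. This product satisfies (b), so it defines a linear
form on $W_n$. These forms are linearly independent, by Lemma \ref{lem:square}
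and the algebraic independence of the $S_i$. They therefore span the dual of
$W_n$. Thus some combination $\G'$ of these products has the same pairing with
every word as $\G$. By Lemma \ref{lem:square}, $N_\G=N_{\G'}\in\Alg$.
\end{proof}

\section{Optimality of the characterization}\label{sec:opt}

\subsection{Moments of the hook length}

Consider a graph $G$ without isolated vertices, with $a$ white vertices, $b$
black vertices and $e$ edges. Call a white vertex \emph{full} if it is adjacent
to all black vertices, and let $d$ be the number of full vertices. For $n\geq2$
define
\begin{equation}\label{eq:H}
 \Hk_n=\sum_G\frac{(-1)^{e-a}\,\big(1-(1+(-1)^b)^d\big)}{|\Aut G|}\;G,
\end{equation}
where $G$ runs over all such graphs with $n$ vertices, and $0^0=1$.

For $(x,y)\in\lambda$, the \emph{hook length} $h(x,y)$ is the distance to the
boundary going right plus the distance to the boundary going up.

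\begin{theorem}\label{thm:hook}
For all $n\geq2$ and $k\geq1$,
\[
 D_k\Hk_n=\begin{cases}
 2\,\mk&\text{if $k=n-2$ and $k$ is odd},\\
 0&\text{otherwise}.
 \end{cases}
\]
For every Young diagram $\lambda$,
\[
 N_{\Hk_n}(\lambda)=\frac1{(n-2)!}\iint_\lambda h(x,y)^{n-2}\,dx\,dy .
\]
This function is polynomial if and only if $n$ is even.
\end{theorem}

\begin{proof}
For a graph $M$, let $f(M)=1$ if $M$ has a full white vertex, and let $g(M)=1$ if
$M$ has no isolated white vertex. In the other cases these functions are $0$. Put
$\Phi=fg$.

\emph{Step 1: $\langle\Hk_n,M\rangle=\Phi(M)$ for every $M$ with $n$ vertices.}
The function $\Phi$ vanishes on graphs with an isolated vertex. So it suffices to
apply the inversion \eqref{eq:mobius} to $\Phi$ at a graph $G$ without isolated
vertices, and to compare with \eqref{eq:H}. In terms of indicator functions,
\[
 \Phi=\prod_{w\text{ white}}[\,w\text{ is not isolated}\,]
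 -\prod_{w\text{ white}}[\,w\text{ is neither isolated nor full}\,].
\]
The inversion of each product factors over the white vertices. A vertex of degree
$s\geq1$ contributes $(-1)^{s-1}$ to the first product. It contributes the same
to the second product if $s<b$, and it contributes
$(-1)^{b-1}-1=(-1)^{b-1}(1+(-1)^b)$ if $s=b$. This gives the numerator in
\eqref{eq:H}.

\emph{Step 2: the derivatives.} Let $M$ have the marked edge $w_0b_0$. Let
$(f_1,g_1)$ be the values of $(f,g)$ on $M$, and $(f_0,g_0)$ the values on $M$
with this edge deleted. Put $m=k+1$. The values of $(f,g)$ on the terms of
$M[\rho_k]$ are as follows.
\[
\begin{array}{c|ccc}
 & j=0 & 0<j<m & j=m\\ \hline
 M[\x^{m-j}\y\x^j] & (f_1,g_1) & (f_1,g_0) & (f_0,g_0)\\
 M[\y^j\x\y^{m-j}] & (f_1,g_1) & (f_0,g_1) & (f_0,g_0)
\end{array}
\]
The outer columns hold because duplicating a vertex changes neither $f$ nor $g$.
In the upper middle entry, $w_0$ has copies both with and without the edge to
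$b_0$. The larger neighborhood is the one that matters for $f$, and the smaller
one for $g$. In the lower middle entry, $w_0$ is adjacent to some but not all
copies of $b_0$, so it is neither full nor isolated.

Let $\sigma=(-1)^m$, so that $\sum_{0<j<m}(-1)^j\binom mj=-(1+\sigma)$. Then
\begin{align*}
 \Phi(M[\rho_k])
 &=\big(f_1g_1+\sigma f_0g_0-(1+\sigma)f_1g_0\big)
  +\sigma\big(f_1g_1+\sigma f_0g_0-(1+\sigma)f_0g_1\big)\\
 &=(1+\sigma)(f_1-f_0)(g_1-g_0).
\end{align*}
Suppose that $f_1\neq f_0$ and $g_1\neq g_0$. The first condition says that $w_0$
is the only full vertex of $M$. The second says that $b_0$ is the only neighbor
of $w_0$, and that $M$ has no isolated white vertex. Hence $b_0$ is the only black
vertex. Any other white vertex would be full or isolated, so $M=\mk$.

For $M=\mk$ we get $\Phi(M[\rho_k])=1+\sigma$, and the terms of $M[\rho_k]$ have
$k+2$ vertices. The formula for $D_k\Hk_n$ now follows from Lemma
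\ref{lem:adjoint}. Since $\mk\not\sim0$, Theorem \ref{thm:main} shows that
$N_{\Hk_n}\in\Alg$ exactly when $n$ is even.

\emph{Step 3: the function.} Parametrize the boundary path of $\lambda$ by arc
length. A coloring by real numbers places the white vertices on horizontal parts
of the path and the black vertices on vertical parts. It is counted by
$N_G(\lambda)$ when, for each edge, the white end precedes the black end. Sorting
the $n$ points along the path gives
\[
 N_{\Hk_n}(\lambda)=\sum_{|u|=n}\Phi(u)\,I_u(\lambda),
\]
where $I_u(\lambda)$ is the volume of the set of $s_1<\dots<s_n$ such that the
path has direction $u_i$ at $s_i$.

We have $\Phi(u)=1$ exactly when $u$ begins with $\x$ and ends with $\y$. Summing
over the middle letters and integrating over $s_2,\dots,s_{n-1}$ yields
$(s_n-s_1)^{n-2}/(n-2)!$. Finally, the pair $(s_1,s_n)$ gives the two coordinates
of a point of $\lambda$, and the hook length of that point is $s_n-s_1$.
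\end{proof}

\begin{corollary}\label{cor:K}
For a set $K$ of positive integers, the following conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the equations $D_k\G=0$, $k\in K$, imply that $N_\G$ is polynomial;
\item these equations imply that $D_k\G=0$ for all $k\geq1$;
\item $K$ contains every odd positive integer.
\end{enumerate}
In particular, \cite[Conjecture 4.1]{DS} fails for every odd $k\geq3$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:even} gives (iii)$\Rightarrow$(ii), and Theorem
\ref{thm:main} gives (ii)$\Rightarrow$(i). If an odd $k$ is missing from $K$,
then $\Hk_{k+2}$ violates (i).
\end{proof}

\subsection{A counterexample with five vertices}

By Proposition \ref{prop:even}, a counterexample to the conjecture needs at least
five vertices. Here is one which can be checked directly from the definitions.

Let $G_{rst}$ have two black vertices, $r$ white vertices joined only to the
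first, $s$ joined only to the second, and $t$ joined to both. Let $C$ be the
marked $4$-cycle. Let $P_m$, $P_w$ and $P_b$ be the path with four vertices,
marked respectively on its middle edge, at its white end and at its black end.
Then:
\[
\begin{array}{c|c|c}
 G&\partial_x\partial_zG&\partial_y\partial_zG\\ \hline
 K_{4,1}&12K^\bullet_{3,1}&0\\
 G_{003}&12C&6K^\bullet_{3,1}\\
 G_{102}&4C+2P_m+2P_b&4K^\bullet_{3,1}\\
 G_{201}&4P_m+2P_w&2K^\bullet_{3,1}\\
 G_{111}&4P_b&2K^\bullet_{3,1}
\end{array}
\]
For
\[
 \E=K_{4,1}+8G_{003}-24G_{102}+12G_{201}+6G_{111}
\]
the table gives $D_1\E=24(P_w-P_b)$. Let $\overline\E$ be $\E$ with the colors
exchanged. Then
\[
 D_1(\E+\overline\E)=0,\qquad D_3(\E+\overline\E)=48\,\mk\neq0 .
\]

The table also shows that $\sim$ cannot be replaced by equality in Theorem
\ref{thm:main}(b). The square relation $G_{102}-G_{111}-G_{201}+G_{210}$ defines
the zero function, but its image under $D_1$ contains $C$ with coefficient $4$.

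\section{Applications: graphs without \texorpdfstring{$4$}{4}-cycles}\label{sec:appl}

\subsection{When one equation suffices}

For a tree $T$ with at least two vertices, $b(T)$ of them black, put
\[
 \gamma_0(T)=(-1)^{b(T)-1}\prod_{v\in V(T)}(\deg v-1)!\,,\qquad
 \T_n=\sum_{|V(T)|=n}\frac{\gamma_0(T)}{|\Aut T|}\,T .
\]
The combination $(n-1)\T_n$ is the signed sum of edge-rooted plane trees which is
known to represent the free cumulant $R_n$ \cite{FS}. We will not use this fact.

\begin{theorem}\label{thm:girth}
\begin{enumerate}[label=(\roman*)]
\item Suppose that no graph in $\G$ contains a $4$-cycle and that $D_1\G=0$. Then
$D_k\G=0$ for all $k\geq1$, and $N_\G$ is polynomial.
\item The combinations of forests which solve $D_1\G=0$ are exactly the
polynomials in $\T_2,\T_3,\dots$. The map $\G\mapsto N_\G$ is an isomorphism from
this algebra onto $\Alg$.
\end{enumerate}
\end{theorem}

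\subsection{The first equation on trees}

Let $vv'$ be an edge of a graph $H$, and let $I$ be a set of neighbors of $v$
other than $v'$. The \emph{splitting} $H_{v,v',I}$ is obtained by replacing $v$
with two vertices, both joined to $v'$. The first is also joined to $I$, and the
second to the remaining neighbors of $v$.

Splitting undoes a gluing of two vertices which have only one common neighbor.
More precisely, a gluing of this kind in $G$ (of an ordered pair of vertices),
together with an isomorphism of the result onto the marked graph $(H,vv')$, is
the same as a splitting of $H$ at $vv'$ together with an isomorphism from $G$
onto it. If $\G$ has no $4$-cycles, all gluings are of this kind, and so
\begin{equation}\label{eq:split}
 c_{D_1\G}(H,vv')=\sum_Ic_\G(H_{v,v',I})+\sum_{I'}c_\G(H_{v',v,I'}).
\end{equation}
Every splitting of a tree is a tree.

\begin{lemma}\label{lem:tree}
Let $n\geq3$. A function $\gamma$ on the trees with $n$ vertices satisfies
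\begin{equation}\label{eq:tree}
 \sum_I\gamma(H_{v,v',I})+\sum_{I'}\gamma(H_{v',v,I'})=0
\end{equation}
for every tree $H$ with $n-1$ vertices and every edge $vv'$ of $H$ if and only if
$\gamma$ is a multiple of $\gamma_0$.
\end{lemma}

\begin{proof}
Let $\delta=\deg v$ and $\delta'=\deg v'$. We have
$\sum_I|I|!\,(\delta-1-|I|)!=\delta!$, and splitting $v$ raises the degree of $v'$
by one. So for $\gamma=\gamma_0$ both sums in \eqref{eq:tree} have absolute value
$\delta\delta'|\gamma_0(H)|$. Their signs are opposite, and thus $\gamma_0$ is a
solution. It remains to prove that a solution $\gamma$ which vanishes on one path
vanishes identically.

Write $H+v$ for $H$ with a new leaf attached to $v$. Call the splitting
$H_{v,v',I}$ \emph{proper} if neither copy of $v$ is a leaf. This requires
$\deg v\geq3$. A proper splitting creates no leaf, and it destroys one if $v'$ is
a leaf. The other splittings of $v$ are all isomorphic to $H+v'$, and there is at
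least one of them. Applying \eqref{eq:tree} edge by edge, we obtain the following
rule.
\begin{quote}
$(*)$ If $\gamma$ vanishes on all proper splittings at the edges of a path from
$v$ to $\tilde v$ in $H$, then $\gamma(H+v)=0$ if and only if
$\gamma(H+\tilde v)=0$.
\end{quote}

We use induction on the number $L$ of leaves. For even $n$ there is only one path
with $n$ vertices. For odd $n$ there are two, and they arise by attaching a leaf
to either end of the path $H$ with $n-1$ vertices. This $H$ has no proper
splittings, so $(*)$ settles the case $L=2$. Now let $T$ have $L\geq3$ leaves. A
\emph{branch vertex} is a vertex of degree at least $3$.

\emph{Case 1: some leaf of $T$ is adjacent to a branch vertex $v$.} Then $T=H+v$,
where $H$ has $L-1$ leaves. Let $\tilde v$ be a leaf of $H$. The tree $H+\tilde v$
and all proper splittings of $H$ have fewer than $L$ leaves. So $\gamma(T)=0$ by
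$(*)$.

\emph{Case 2: the general case.} Choose a leaf $r$ of $T$, and let $o$ be the
branch vertex nearest to $r$. Let $s\neq r$ be a leaf nearest to $o$. Put
$l=\operatorname{dist}(r,o)$ and $m=\operatorname{dist}(o,s)$. Among the pairs
$(T,r)$ with $L$ leaves, we use induction on $(l,m)$ in the lexicographic order.
By Case~1 we may assume that $l,m\geq2$.

Write $T=H+r'$, where $H=T-r$ and $r'$ is the neighbor of $r$. Then $H$ has $L$
leaves, and $r'$ is one of them. We apply $(*)$ to the path from $r'$ to $s$. The
pair $(H+s,r')$ has first parameter $l-1$, so $\gamma(H+s)=0$.

Let $T'$ be a proper splitting at an edge of this path. If $T'$ has fewer than
$L$ leaves, then $\gamma(T')=0$. Otherwise $r'$ and $s$ are still leaves of $T'$.
The split vertex is $o$ or lies beyond $o$. Hence $T'$ has a branch vertex within
distance $l-1$ of $r'$, with one exception. In the exceptional case $o$ is split
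along the edge to its neighbor $o^+$ in the direction of $s$, and the copy of $o$
on the side of $r'$ has degree $2$. Then $o^+$ is the branch vertex of $T'$
nearest to $r'$. It lies at distance $l$ from $r'$ and at distance $m-1$ from $s$.

In all cases $(T',r')$ has smaller parameters than $(T,r)$, so $\gamma(T')=0$.
Now $(*)$ gives $\gamma(T)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:girth}}

\begin{proof}
(i) Fix a graph $M$ with marked edge $wb$. Consider a bijection counted by
$\langle G,M[Q]\rangle$, and let $U\subseteq V(G)$ be the preimage of $V(Q)$. The
bijection consists of two parts. The first is a bijection counted by
$\langle G|_U,Q\rangle$, where $G|_U$ is the induced subgraph. The second is a
bijection $V(G)\setminus U\to V(M)\setminus\{w,b\}$, subject to a condition which
depends neither on $Q$ nor on the first part. Consequently there is a combination
$\G_M$ of induced subgraphs of the graphs in $\G$ such that
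\[
 \langle\G_M,Q\rangle=\langle\G,M[Q]\rangle\qquad\text{for all graphs }Q.
\]
In particular, $\G_M$ has no $4$-cycles. By Lemma \ref{lem:adjoint} and
\eqref{eq:assoc}, for every marked graph $Q$ and every $k$,
\begin{equation}\label{eq:local}
 \langle D_k\G_M,Q\rangle=\big\langle D_k\G,M[Q]\big\rangle .
\end{equation}

Taking $k=1$ shows that $D_1\G_M=0$. Now fix any $k\geq1$. By \eqref{eq:split} and
Lemma \ref{lem:tree}, the restriction of $c_{\G_M}$ to the trees with $k+2$
vertices equals $\kappa\gamma_0$ for some constant $\kappa$. We have
$\gamma_0(K_{k+1,1})=k!$ and $\gamma_0(K_{1,k+1})=(-1)^kk!$. So \eqref{eq:local}
with $Q=\mk$ gives
\[
 \langle D_k\G,M\rangle=\langle D_k\G_M,\mk\rangle
 =c_{\G_M}(K_{k+1,1})-(-1)^kc_{\G_M}(K_{1,k+1})=0 .
\]
Since $M$ was arbitrary, $D_k\G=0$. By Theorem \ref{thm:main}, $N_\G\in\Alg$.

(ii) By \eqref{eq:split} and Lemma \ref{lem:tree} we have $D_1\T_n=0$; for $n=2$
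this is trivial. By \eqref{eq:leibniz}, every polynomial in the $\T_n$ is a
solution.

Conversely, let $\G$ be a combination of forests with $D_1\G=0$. For a fixed
forest $F$, equation \eqref{eq:split} shows that $T\mapsto c_\G(T\sqcup F)$ solves
\eqref{eq:tree}. We apply Lemma \ref{lem:tree} to one component at a time, noting
that there is only one tree with two vertices. For trees $T_i$ with $n_i$
vertices this gives
\[
 c_\G(T_1\sqcup\dots\sqcup T_r)=\kappa(n_1,\dots,n_r)\prod_i\gamma_0(T_i)
\]
with $\kappa$ symmetric. The product $\T_{n_1}\cdots\T_{n_r}$ has coefficients of
the same form, with $\kappa$ nonzero exactly on the rearrangements of
$(n_1,\dots,n_r)$. Hence $\G$ is a polynomial in the $\T_n$.

Finally, by (i) and the proof of Theorem \ref{thm:main}, $\T_n$ is equivalent
under $\sim$ to a combination of products $\Sg_{n_1}\cdots\Sg_{n_r}$ with
$n_1+\dots+n_r=n$. The word $\x^{n-1}\y$ has only one black vertex, so its pairing
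with such a product is zero when $r\geq2$. Its pairing with $\T_n$ is
$(n-2)!\neq0$. Therefore $N_{\T_n}$ is a nonzero multiple of $S_n$ plus a
polynomial in $S_2,\dots,S_{n-1}$. It follows that the functions $N_{\T_n}$ freely
generate $\Alg$.
\end{proof}

Theorem \ref{thm:girth} adds a fourth equivalent condition to Theorem
\ref{thm:main}: $\G\sim\G'$ for a combination $\G'$ of forests with $D_1\G'=0$.
This $\G'$ is unique.

One question is not settled here. For arbitrary graphs, the equation $D_1\G=0$
implies $D_2\G=0$, and it implies $D_k\G=0$ for no odd $k\geq3$. We have not
determined for which even $k\geq4$ it implies $D_k\G=0$ on its own. By Corollary
\ref{cor:K}, the answer does not affect which sets of equations force
polynomiality.

\providecommand{\texorpdfstring}[2]{#1}
\end{document}
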